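\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=6.4in,textheight=9.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\medskip}
\newcommand{\atob}[2]{\emph{#1)} $\Rightarrow$ \emph{#2)}.}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal M_1^*(X)}
\newcommand{\e}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\eins}{\mathbf 1}
\newcommand{\tv}[1]{\Vert #1\Vert_{\mathrm{TV}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Which spaces carry continuous strictly proper scoring rules?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinwart and Ziegel proved that a compact Hausdorff space carries a continuous characteristic kernel if and only if it is metrizable. We extend this theorem from kernel scores to arbitrary scoring rules, and from compact to arbitrary Hausdorff spaces. A compact space is metrizable as soon as it carries any strictly proper scoring rule that is continuous at perfect forecasts. A general space carries such a rule that is also uniformly continuous in total variation if and only if it is submetrizable, and then a kernel score will do. The uniformity cannot be dropped: we construct a space that has a bounded, jointly continuous, strictly proper scoring rule but no continuous characteristic kernel. We also show that the compact spaces with a bounded strictly proper rule whose score differences are continuous in the forecast are exactly the uniform Eberlein compacta, and we determine the metric spaces on which a kernel can distinguish all Borel probability measures.
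\end{abstract}

\section{Introduction}\label{sec:intro}

A strictly proper scoring rule rewards a forecaster for reporting the distribution she believes in, see \citet{GR07}. Outside Euclidean spaces, kernels are the main source of such rules. \citet{SZ} observed that a kernel score is strictly proper exactly when its kernel is characteristic. They also proved that a compact Hausdorff space carries a continuous characteristic kernel if and only if it is metrizable (Theorem 3.15 of their 2017 preprint), building on a result of \citet{SHS06} for universal kernels. This leaves two questions. Does the obstruction concern only kernel scores, or all scoring rules? And what happens without compactness? In this paper we answer both.

To state the answer, let $X$ be a Hausdorff space with at least two points. Let $\PP$ be the set of its Radon probability measures, with the weak topology induced by the bounded continuous functions. A \emph{scoring rule} is a map $S:\PP\times X\to[-\infty,\infty]$ for which all expected scores $S(Q,P):=\int S(Q,x)\diff P(x)$ exist. It is \emph{strictly proper} if
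\[
S(P,P)<S(Q,P)\qquad\text{whenever } Q\neq P .
\]
We consider two regularity conditions.
\begin{itemize}
\item[(C)] For each $x\in X$, we have $S(P,x)\to S(\delta_x,x)$ as $P\to\delta_x$ weakly.
\item[(U)] For each $x\in X$, the function $S(\cdot,x)$ is real-valued and uniformly continuous in the total variation norm.
\end{itemize}
Condition (C) says that a nearly perfect forecast receives a nearly perfect score. It allows infinite scores, and it requires continuity neither in the outcome nor at any other forecast. In (U), the modulus of continuity may depend on $x$. Finally, $X$ is \emph{submetrizable} if there is a continuous metric on $X$.

\begin{theorem}\label{thm:main}
For a Hausdorff space $X$ the following statements are equivalent:
\begin{enumerate}
\item $X$ is submetrizable.
\item There is a bounded continuous characteristic kernel on $X$.
\item There is a strictly proper scoring rule on $X$ satisfying {\rm(C)} and {\rm(U)}.
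\end{enumerate}
If $X$ is compact, they are also equivalent to the metrizability of $X$ and to:
\begin{enumerate}\setcounter{enumi}{3}
\item There is a strictly proper scoring rule on $X$ satisfying {\rm(C)}.
\end{enumerate}
\end{theorem}

The new assertions are that \emph{iii)} and \emph{iv)} imply \emph{i)}. Their proofs use only forecasts with at most two atoms. The equivalence of \emph{i)} and \emph{ii)} follows readily from known results: metric spaces embed into Hilbert spaces \citep{Dowker47}, on which Gaussian kernels are characteristic \citep{Guella22,ZGD24}. The closest predecessor of the compact case that we know is the theorem of \citet{Herve61} that a compact convex set with a continuous strictly convex function is metrizable. It covers rules whose entropy $P\mapsto S(P,P)$ is finite and continuous on all of $\PP$, which (C) does not require. Non-existence results of another kind, for very large sample spaces and for finitely additive forecasts, are due to \citet{Pruss22}.

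It is natural to conjecture that a continuous kernel score exists whenever any continuous strictly proper rule does, with no uniformity assumption. We prove this for paracompact and for separable spaces in Theorem \ref{thm:para}, and we disprove it for general spaces in Theorem \ref{thm:example}.

Section \ref{sec:prelim} fixes the notation and quotes the results we rely on. Section \ref{sec:further} contains Theorem \ref{thm:para} and three further characterizations, which concern weak convergence, non-Radon measures, and separately continuous kernels. The counterexample is described in Section \ref{sec:example}. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

A \emph{kernel} is a symmetric positive definite function $k:X\times X\to\R$. Our kernels are bounded and have Borel measurable sections $\Phi(x):=k(\cdot,x)$. The reproducing kernel Hilbert space (RKHS) $H$ then consists of bounded Borel functions. Each Borel probability measure $P$ has a mean embedding $\Phi(P)\in H$, defined by $\langle h,\Phi(P)\rangle=\int h\diff P$ for $h\in H$. We put $\gamma_k(P,Q):=\Vert\Phi(P)-\Phi(Q)\Vert_H$ and call $k$ \emph{characteristic} if $\Phi$ is injective on $\PP$. Injectivity on all Borel probability measures is the subject of Theorem \ref{thm:borel}. The \emph{kernel score} $S_k(P,x):=\frac12\Vert\Phi(P)\Vert_H^2-\Phi(P)(x)$ satisfies
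\begin{equation}\label{eq:div}
S_k(Q,P)-S_k(P,P)=\tfrac12\gamma_k^2(P,Q),
\end{equation}
as in \citet[Theorem 1.1]{SZ}.

If $\varphi$ maps $X$ into the unit ball of a Hilbert space $E$, then
\begin{equation}\label{eq:exp}
k(x,y):=\exp\langle\varphi(x),\varphi(y)\rangle
\end{equation}
has the feature map $x\mapsto(\varphi(x)^{\otimes n}/\sqrt{n!})_{n\ge0}$. Its RKHS therefore contains the algebra $\mathcal A_\varphi$ generated by the constants and the functions $\langle a,\varphi(\cdot)\rangle$, $a\in E$.

The \emph{entropy} $G(P):=S(P,P)=\min_Q S(Q,P)$ of a strictly proper rule is concave. We write $M_{xy}:=\frac12(\delta_x+\delta_y)$.

We use the following known results.
\begin{itemize}
\item[(F1)] Let $\rho:X\times X\to[0,\infty)$ be symmetric and vanish exactly on the diagonal. Suppose that $\rho(x,y_n)\to0$ and $\rho(y_n,z_n)\to0$ imply $\rho(x,z_n)\to0$. Then there is a metric $d$ on $X$ such that $d(x,y_n)\to0$ if and only if $\rho(x,y_n)\to0$ \citep{Niemytzki27,Frink37}.
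\item[(F2)] Every metric space is homeomorphic to a subset of a Hilbert space \citep{Dowker47}.
\item[(F3)] A paracompact Hausdorff space whose diagonal is a $G_\delta$-set is submetrizable \citep[Section 2]{Gruenhage84}.
\item[(F4)] Call a set \emph{measure-free} if no probability measure on its power set vanishes on all singletons. If all closed discrete subsets of a metric space are measure-free, then each Borel probability measure on it is concentrated on a separable subset \citep{MS48}.
\item[(F5)] If $\mu$ is an atomless probability measure on a power set, then $L_1(\mu)$ is not separable \citep{GS89}.
\item[(F6)] A compact space is \emph{uniform Eberlein} if it is homeomorphic to a weakly compact subset of a Hilbert space. Suppose that a Banach space has an equivalent uniformly G\^ateaux smooth norm $N$, that is, for each $h$,
\[
\sup_{N(f)=1}\bigl(N(f+th)+N(f-th)-2\bigr)=o(t),\qquad t\downarrow0 .
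\]
Then its dual ball is uniform Eberlein in the weak$^*$ topology \citep{FGZ01}.
\item[(F7)] A comeager subset of a product of two Polish spaces has comeager sections at comeager many points (Kuratowski--Ulam). If $\Omega$ is a perfect Polish space and $R\subset\Omega^2$ is comeager, there is a Cantor set in $\Omega$ all of whose pairs of distinct points lie in $R$ (Mycielski). See \citet[8.41 and 19.1]{Kechris95}.
\end{itemize}

\section{Further Characterizations}\label{sec:further}

In this section we vary the regularity asked of the scoring rule, first on general spaces and then on compact ones.

\subsection{General spaces}

We begin with the kernels behind all our existence statements.

\begin{lemma}\label{lem:kernel}
Every metric space carries a bounded continuous kernel $k$ with the following property. If $(P_i)$ is a net of Borel probability measures and $P$ is a Borel probability measure concentrated on a separable subset, then $P_i\to P$ weakly if and only if $\gamma_k(P_i,P)\to0$.
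\end{lemma}

On locally compact spaces, kernels that metrize weak convergence have been studied by \citet{SBSM23}. The next theorem identifies all completely regular spaces that carry one, and shows that other scoring rules do not enlarge this class.

\begin{theorem}\label{thm:metr}
For a completely regular Hausdorff space $X$ the following statements are equivalent:
\begin{enumerate}
\item $X$ is metrizable.
\item There is a bounded continuous kernel $k$ such that $\gamma_k$ metrizes $\PP$.
\item There is a strictly proper scoring rule $S$ such that, for all $x\in X$ and all nets $(P_i)$, we have $S(P_i,x)\to S(\delta_x,x)$ if and only if $P_i\to\delta_x$ weakly.
\end{enumerate}
\end{theorem}

If the rule is continuous at every forecast, then (U) is unnecessary on most spaces of interest.

\begin{theorem}\label{thm:para}
Let $X$ be a paracompact or separable Hausdorff space. Then $X$ carries a bounded continuous characteristic kernel if and only if it carries a real-valued strictly proper scoring rule $S$ such that $S(\cdot,x)$ is weakly continuous for each $x\in X$.
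\end{theorem}

\citet{SZ} require a characteristic kernel to distinguish all Borel probability measures. On Polish spaces this agrees with our definition. On general metric spaces the only obstruction is set-theoretic, and giving up continuity does not remove it.

\begin{theorem}\label{thm:borel}
For a metrizable space $X$ the following statements are equivalent:
\begin{enumerate}
\item There is a bounded kernel with Borel sections whose mean embedding is injective on all Borel probability measures.
\item There is a bounded continuous kernel $k$ such that $\gamma_k$ metrizes the weak topology on all Borel probability measures.
\item Every closed discrete subset of $X$ is measure-free.
\end{enumerate}
\end{theorem}

Statement \emph{iii)} can only fail if a real-valued measurable cardinal exists. \citet{Pestov20} met these cardinals in a different learning problem.

\subsection{Separately continuous kernels on compact spaces}

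If $k$ is only separately continuous, the term $\Vert\Phi(P)\Vert_H^2$ in $S_k$ may be discontinuous, so (C) may fail. The differences $S_k(P,x)-S_k(P,y)$ are still continuous in $P$. This weaker regularity leads to a larger class of spaces, on which kernel scores again suffice.

\begin{theorem}\label{thm:eberlein}
For a compact Hausdorff space $X$ the following statements are equivalent:
\begin{enumerate}
\item $X$ is uniform Eberlein.
\item There is a bounded, separately continuous, characteristic kernel on $X$.
\item There is a bounded strictly proper scoring rule $S$ such that $P\mapsto S(P,x)-S(P,y)$ is weakly continuous for all $x,y\in X$.
\end{enumerate}
\end{theorem}

The equivalence of \emph{i)} and \emph{ii)} restates the classical fact that $X$ is uniform Eberlein if and only if a Hilbert space maps onto a dense subspace of $C(X)$, see \citet{BS76} and \citet{FGZ01}. What is new is that \emph{iii)} implies \emph{i)}. The one-point compactification of an uncountable discrete set is uniform Eberlein but not metrizable, so Theorems \ref{thm:main} and \ref{thm:eberlein} describe different classes.

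\section{A continuous scoring rule on a space without characteristic kernels}\label{sec:example}

The following theorem shows that (U) cannot be removed from Theorem \ref{thm:main}, and that Theorem \ref{thm:para} does not extend to all spaces.

\begin{theorem}\label{thm:example}
There is a first countable, completely regular Hausdorff space $X$ that carries a bounded, jointly continuous, strictly proper scoring rule $S:\PP\times X\to\R$, but no continuous characteristic kernel.
\end{theorem}

The space consists of the vertices and edges of a graph, in the manner of the V-space of \citet{Heath64}. It needs some preparation. Let $(q_j)_{j\ge1}$ enumerate $\mathbb Q\cap[0,1]$ without repetition. Put $\Omega:=[0,1]\times[0,1]^{\{0,1\}\times\N}$ and denote the coordinates of $m\in\Omega$ by $\pi(m)$ and $m_{e,l}$. For $\alpha=(m,e)\in\Omega\times\{0,1\}$ let
\[
\pi(\alpha):=\pi(m),\qquad \Sigma_j(\alpha):=\{m_{e,1},\dots,m_{e,j}\},\qquad \Sigma(\alpha):=\textstyle\bigcup_j\Sigma_j(\alpha).
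\]
A \emph{ladder} is a sequence $v=(\alpha_n,j_n)_{n\ge0}$ such that the $j_n$ increase strictly, the $\pi(\alpha_n)$ are distinct, and the limits $\pi(v):=\lim\pi(\alpha_n)$ and $\sigma(v):=\lim q_{j_n}$ exist. A \emph{tree} is a family $(\alpha_s,j_s)$, indexed by the finite $0$-$1$ strings, whose branches are ladders with pairwise distinct values of $\pi$.

\begin{lemma}\label{lem:choice}
There are a non-meager set $M\subset\Omega$ and a set $V$ of ladders with entries $\alpha_n$ in $A:=M\times\{0,1\}$ such that:
\begin{enumerate}
\item The coordinates of all $m\in M$ and the numbers $\pi(v)$, $v\in V$, are pairwise distinct.
\item Every tree with entries $\alpha_s$ in $A$ has a branch in $V$.
\end{enumerate}
\end{lemma}

For $v=(\alpha_n,j_n)_n\in V$ put $L_v:=\{v,\alpha_0,\alpha_1,\dots\}$. The \emph{vertices} are the elements of $(A\times[0,1])\cup V$. There are two kinds of \emph{edges}, and each edge has a positive \emph{length} at either end.
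\begin{itemize}
\item For $\alpha\in A$, irrational $x\in[0,1]$ and $j\ge1$, the edge $[\alpha,x,j]$ joins $(\alpha,x)$ and $(\alpha,q_j)$. Its length is $|x-q_j|$ at both ends.
\item For $v=(\alpha_n,j_n)_n\in V$ and $n\ge0$, the edge $[v,n]$ joins $v$ and $(\alpha_n,q_{j_n})$. Its length at $v$ is $2^{-n}$, and its length at the other end is
\begin{equation}\label{eq:length}
\sup\bigl\{\dist(\pi(y),\Sigma_{j_n}(\alpha_n)):y\in L_v\setminus\{\alpha_n\}\bigr\}.
\end{equation}
\end{itemize}
Let $X$ be the set of all vertices and edges. Edges $z$ are isolated, and for them we put $U_\e(z):=\{z\}$. A vertex $z$ has the basic neighbourhoods $U_\e(z)$, consisting of $z$ and all edges whose length at $z$ is less than $\e$. Two vertices are joined by at most one edge, so these sets are clopen. Hence $X$ is Hausdorff, completely regular and first countable. Theorem \ref{thm:example} now follows from Theorem \ref{thm:main} and the next two propositions.

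\begin{proposition}\label{prop:nonsub}
The space $X$ is not submetrizable.
\end{proposition}

\begin{proposition}\label{prop:rule}
The space $X$ carries a bounded, jointly continuous, strictly proper scoring rule.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs related to Section \ref{sec:intro}}

We use Lemma \ref{lem:kernel}, whose proof below is independent of this subsection.

Let $S$ be strictly proper. Then $S(\delta_x,x)$ is finite. Indeed, for $y\ne x$ we have $S(\delta_x,x)<S(\delta_y,x)$, while $S(\delta_x,x)=-\infty$ would give $S(M_{xy},M_{xy})<S(\delta_x,M_{xy})=-\infty$. So we may define
\[
s(P,x):=S(P,x)-S(\delta_x,x)\in[0,\infty],\qquad \rho(x,y):=s(M_{xy},x)+s(M_{xy},y).
\]
By strict propriety, $\rho$ is finite and symmetric, vanishes exactly on the diagonal, and satisfies
\begin{equation}\label{eq:rho}
\rho(x,y)\le s(Q,x)+s(Q,y),\qquad Q\in\PP .
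\end{equation}
It is twice the midpoint concavity gap of the entropy. Using such gaps as distances is a familiar device in renorming theory, see \citet{GOR15}.

\begin{lemma}\label{lem:rho}
Let $S$ be strictly proper and satisfy {\rm(C)}.
\begin{enumerate}
\item For all nets, $y_i\to x$ and $\rho(y_i,z_i)\to0$ imply $\rho(x,z_i)\to0$.
\item If {\rm(U)} holds, then $X$ is submetrizable.
\item If $\rho(x,y_n)\to0$ always implies $y_n\to x$, then $X$ is metrizable.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{lem:rho}}
If $\rho(y,z)\le1$, put $t:=\sqrt{\rho(y,z)}$ and $N_{yz}:=(1-t)\delta_y+t\delta_z$. Propriety and $s\ge0$ give
\[
t\,s(N_{yz},z)\le\int s(N_{yz},\cdot)\diff N_{yz}\le\int s(M_{yz},\cdot)\diff N_{yz}\le\rho(y,z).
\]
Therefore, and trivially so if $y=z$,
\begin{equation}\label{eq:N}
s(N_{yz},z)\le\sqrt{\rho(y,z)},\qquad \tv{N_{yz}-\delta_y}\le2\sqrt{\rho(y,z)} .
\end{equation}

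\emph{i).} By \eqref{eq:N} we have $s(N_{y_iz_i},z_i)\to0$ and $N_{y_iz_i}\to\delta_x$ weakly. Then (C) gives $s(N_{y_iz_i},x)\to0$, and \eqref{eq:rho} yields the claim. The case $z_i=y_i$ shows that each set $\{y:\rho(x,y)<\e\}$ is a neighbourhood of $x$. If $d$ is a metric as in (F1), each $d$-ball about $x$ contains such a set, so $d$ is continuous.

\emph{ii).} Let $\rho(x,y_n)\to0$ and $\rho(y_n,z_n)\to0$. By \eqref{eq:N} we have $s(N_{y_nx},x)\to0$ and $\tv{N_{y_nx}-N_{y_nz_n}}\to0$. Hence $s(N_{y_nz_n},x)\to0$ by (U). Since also $s(N_{y_nz_n},z_n)\to0$, \eqref{eq:rho} gives $\rho(x,z_n)\to0$. So (F1) provides a continuous metric.

\emph{iii).} The hypothesis of (F1) now follows from \emph{i)}. The resulting metric is continuous, and its convergent sequences converge in $X$ to the same limits. It therefore generates the topology.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:main}}
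\emph{i)} $\Rightarrow$ \emph{ii), iii).} Let $d$ be a continuous metric and let $k$ be the kernel of Lemma \ref{lem:kernel} for $(X,d)$. Compact subsets of $X$ are $d$-compact. Hence each $P\in\PP$ is concentrated on a $d$-separable set and is determined by its values on the $d$-Borel sets. Applied to constant nets, the lemma shows that $k$ is characteristic. It also shows that $\Phi:\PP\to H$ is continuous. Since $\Phi$ is bounded and Lipschitz in total variation, $S_k(\cdot,x)$ is weakly continuous and Lipschitz in total variation. By \eqref{eq:div}, $S_k$ is strictly proper.

\atob{ii}{i} The function $\gamma_k(\delta_x,\delta_y)=(k(x,x)-2k(x,y)+k(y,y))^{1/2}$ is a continuous metric.

\atob{iii}{i} This is Lemma \ref{lem:rho} \emph{ii)}.

Now let $X$ be compact. It remains to derive metrizability from \emph{iv)}. Let $\rho(x,y_n)\to0$, and let a subnet $(y_i)$ converge to $y$. Lemma \ref{lem:rho} \emph{i)} with $z_i=x$ gives $\rho(y,x)=0$. So $x$ is the only cluster point of $(y_n)$, and $y_n\to x$ by compactness. Lemma \ref{lem:rho} \emph{iii)} applies.
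\end{proofof}

\subsection{Proofs related to Section \ref{sec:further}}

\begin{proofof}{Lemma \ref{lem:kernel}}
Composing the embedding of (F2) with $a\mapsto(a,1)/(1+\Vert a\Vert^2)^{1/2}$, we get a homeomorphism $\varphi$ from $X$ onto a subset of the unit sphere of a Hilbert space. Define $k$ by \eqref{eq:exp}.

Let $P_i\to P$ weakly and $\e>0$. The map $\Phi:X\to H$ is bounded and continuous, and $P$ lives on a separable set. So there is a finite-rank orthogonal projection $\Pi$ in $H$ such that the bounded continuous function $g(x):=\Vert\Phi(x)-\Pi\Phi(x)\Vert$ has $\int g\diff P<\e$. Then
\[
\gamma_k(P_i,P)\le\Vert\Pi\Phi(P_i)-\Pi\Phi(P)\Vert+\int g\diff P_i+\int g\diff P ,
\]
and the right-hand side has a limit below $2\e$.

Conversely, let $\gamma_k(P_i,P)\to0$. Then $\int f\diff P_i\to\int f\diff P$ for all $f$ in the uniform closure $\overline{\mathcal A_\varphi}$, which is stable under composition with continuous real functions. Let $O$ be open. Since $\Vert\varphi(x)-\varphi(y)\Vert^2=2-2\langle\varphi(x),\varphi(y)\rangle$, each $x\in O$ has an $r>0$ such that $f_x:=(\langle\varphi(x),\varphi(\cdot)\rangle-1+r)_+$ vanishes outside $O$. Countably many sets $\{f_{x_l}>0\}$ cover $O$ up to a $P$-null set. The functions $h_n:=\min\{1,n\sum_{l\le n}f_{x_l}\}\in\overline{\mathcal A_\varphi}$ satisfy $h_n\le\eins_O$ and increase to $\eins_O$ $P$-almost surely. Hence $\liminf_iP_i(O)\ge P(O)$ for all open $O$, which gives weak convergence.
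\end{proofof}

\begin{proofof}{Theorem \ref{thm:metr}}
Lemma \ref{lem:kernel} gives \emph{i)} $\Rightarrow$ \emph{ii)}, and \eqref{eq:div} gives \emph{ii)} $\Rightarrow$ \emph{iii)}. Assume \emph{iii)}, which includes (C). If $\rho(x,y_n)\to0$, then $s(M_{xy_n},x)\to0$, so $M_{xy_n}\to\delta_x$. By complete regularity $y_n\to x$, and Lemma \ref{lem:rho} \emph{iii)} gives \emph{i)}.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:para}}
The ``only if'' part was shown in the proof of Theorem \ref{thm:main}. For the converse, extend $S$ and $G$ by $S(\lambda P,x):=S(P,x)$ and $G(\lambda P):=\lambda G(P)$ for $\lambda>0$. Fix $o\in X$ and put $c_u(P):=S(P+u\delta_o,o)$ for $u\ge0$. For finitely supported $P$ and $u<u'$, propriety gives
\[
(u'-u)\,c_{u'}(P)\le G(P+u'\delta_o)-G(P+u\delta_o)\le(u'-u)\,c_u(P).
\]
Since $c_u(P)$ is continuous in $u$, it follows that $G(P+u\delta_o)=G(P)+\int_0^uc_r(P)\diff r$.

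Suppose that $c_u(\delta_x)=c_u(\delta_y)=c_u(M_{xy})$ for all rational $u\geq 0$, and hence for all $u\geq 0$. Then
\[
\Gamma(u):=2G(M_{xy}+u\delta_o)-G(\delta_x+u\delta_o)-G(\delta_y+u\delta_o)
\]
is constant and equal to $\Gamma(0)=\rho(x,y)$. By propriety,
\[
G(M_{xy}+u\delta_o)\le S(\delta_o,M_{xy})+uS(\delta_o,o),\qquad
G(\delta_z+u\delta_o)\ge S(\delta_z+u\delta_o,z)+uS(\delta_o,o).
\]
Therefore
\[
\Gamma(u)\le S(\delta_o,x)-S(\delta_x+u\delta_o,x)+S(\delta_o,y)-S(\delta_y+u\delta_o,y).
\]
The right-hand side tends to $0$ as $u\to\infty$, so $x=y$. If $(u_l)$ enumerates the non-negative rationals, the continuous function
\[
f(x,y):=\sum_l2^{-l}\min\bigl\{1,|c_{u_l}(\delta_x)-c_{u_l}(M_{xy})|+|c_{u_l}(\delta_y)-c_{u_l}(M_{xy})|\bigr\}
\]
thus vanishes exactly on the diagonal. If $X$ is paracompact, it is submetrizable by (F3). If $(x_n)$ is dense in $X$, we argue as in \citet{Martin75}: the map $x\mapsto(f(x,x_n))_n$ is a continuous injection into $\R^\N$, because $f(x,\cdot)=f(y,\cdot)$ forces $f(y,x)=0$. In both cases Theorem \ref{thm:main} provides the kernel.
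\end{proofof}

\begin{proofof}{Theorem \ref{thm:borel}}
Lemma \ref{lem:kernel} and (F4) give \emph{iii)} $\Rightarrow$ \emph{ii)}, and \emph{ii)} $\Rightarrow$ \emph{i)} is clear.

\atob{i}{iii} Let $k$ be a bounded kernel with Borel sections. Let $D$ be closed and discrete, and let $\mu$ be a probability measure on $2^D$ vanishing on singletons. All subsets of $D$ are closed, so measures on $2^D$ are Borel measures on $X$. We find two of them with the same embedding.

Suppose that $\mu$ is atomless. An orthonormal basis $(e_\beta)$ of $H$ satisfies $\sum_\beta\int e_\beta^2\diff\mu\le\sup_xk(x,x)$, as one sees on finite partial sums. So only countably many $e_\beta$ are non-zero in $L_1(\mu)$, and the image of $H+\R\eins$ in $L_1(\mu)$ is separable. By (F5) and the Hahn--Banach theorem, it is annihilated by some $f\in L_\infty(\mu)$ of norm one. The distinct probability measures $(1\pm f)\mu$ have the same embedding.

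Suppose that $\mu$ has an atom. By Ulam's theorem \citep[Chapter 10]{Jech03}, there are then a strongly inaccessible cardinal $\kappa\le|D|$ and a probability measure on the power set of $\kappa$ that vanishes on all sets of size less than $\kappa$. Identify $D':=\bigcup_{\xi<\kappa}\{0,1\}^\xi$, which has size $\kappa$, with a subset of $D$. The images of this measure under the maps $\xi\mapsto b|_\xi$, $b\in\{0,1\}^\kappa$, are $2^\kappa$ distinct measures on $D'$. Their embeddings lie in the closed span of $\Phi(D')$, which has at most $\kappa^{\aleph_0}=\kappa$ elements.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:eberlein}}
\atob{i}{ii} Let $\varphi$ embed $X$ into a Hilbert unit ball with its weak topology. The kernel \eqref{eq:exp} is bounded and separately continuous, and $\mathcal A_\varphi$ is dense in $C(X)$ by the Stone--Weierstrass theorem.

\atob{ii}{iii} We have $S_k(P,x)-S_k(P,y)=\int(k(\cdot,y)-k(\cdot,x))\diff P$.

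\atob{iii}{i} We may assume $0\le S\le1$. Fix $o\in X$ and put
\[
T(P,x):=S(P,x)-S(P,o),\qquad \hat G(P):=G\bigl(\tfrac{P+\delta_o}2\bigr),\qquad
J(P,Q):=\hat G\bigl(\tfrac{P+Q}2\bigr)-\tfrac{\hat G(P)+\hat G(Q)}2 .
\]

\emph{Step 1: If $P_i\to P$, $Q_i\to Q$ and $J(P_i,Q_i)\to0$, then $P=Q$.}
Let $R_{i,t}:=\frac12(\delta_o+(1-t)P_i+tQ_i)$, $A_i:=R_{i,1/3}$ and $B_i:=R_{i,2/3}$. Denote the limits of $A_i$ and $B_i$ by $A$ and $B$. Let $\ell$ be the affine function that agrees with $t\mapsto G(R_{i,t})$ at $0$ and $1$. Concavity gives $0\le G(R_{i,t})-\ell(t)\le2J(P_i,Q_i)$. The affine function $S(A_i,R_{i,t})-\ell(t)$ is therefore non-negative at $0$ and at most $2J(P_i,Q_i)$ at $1/3$. So it is at most $4J(P_i,Q_i)$ at $2/3$, whence
\[
S(A_i,B_i)-G(B_i)\le4J(P_i,Q_i).
\]
For $x\in X$ and $0<u\le\frac12$, consider the probability measure $B_i^u:=B_i+u(\delta_x-\delta_o)$. Propriety yields
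\[
G(B_i)+uT(B_i^u,x)\le S(B_i^u,B_i^u)\le S(A_i,B_i^u)=S(A_i,B_i)+uT(A_i,x).
\]
Taking the limit in $i$, dividing by $u$, and letting $u\to0$, we obtain $T(B,x)\le T(A,x)$. By symmetry equality holds, so $S(A,\cdot)-S(B,\cdot)$ is a constant. If $A\neq B$, integrating against $B$ and against $A$ shows that this constant is both positive and negative. Hence $A=B$, and $P=Q$.

\emph{Step 2: A smooth convex function on $C(X)$.}
Put $\Lambda(f):=\sup_P(\int f\diff P+\hat G(P))$. This function is convex and $1$-Lipschitz, and $\max f\le\Lambda(f)\le\max f+1$. Fix $h\in C(X)$. Since $2\Lambda(f)\ge\int f\diff(P+Q)+2\hat G(\frac{P+Q}2)$ for all $P,Q$, we have, for all $f$ and $t>0$,
\[
\Lambda(f+th)+\Lambda(f-th)-2\Lambda(f)\le\omega(t):=\sup_{P,Q}\Bigl(t\int h\diff(P-Q)-2J(P,Q)\Bigr).
\]
By Step 1 and the compactness of $\PP$, for each $\e>0$ the function $J$ is bounded away from $0$ on the pairs with $\int h\diff(P-Q)\ge\e$. Since $J\geq 0$, this gives $\omega(t)=o(t)$.

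\emph{Step 3: A smooth norm.}
The function $\Theta(f):=\Lambda(f)_+^2+\Lambda(-f)_+^2$ is even and convex, and $\Vert f\Vert_\infty^2\le\Theta(f)\le2(\Vert f\Vert_\infty+1)^2$. From $(a+b)_+^2\le a_+^2+2a_+b+b^2$ we get
\begin{equation}\label{eq:theta}
\Theta(f+th)+\Theta(f-th)-2\Theta(f)\le4(\Vert f\Vert_\infty+1)\,\omega(t)+4t^2\Vert h\Vert_\infty^2 .
\end{equation}
Now $N(f):=\inf_{\lambda>0}\lambda(1+\Theta(f/\lambda))$ is convex, even and positively homogeneous, with $2\Vert f\Vert_\infty\le N(f)\le9\Vert f\Vert_\infty$. So $N$ is an equivalent norm. If $N(f)=1$, only those $\lambda$ with $\lambda+\Vert f\Vert_\infty^2/\lambda\le2$ matter in the infimum, and they lie in $[1/162,2]$. Use the same $\lambda$ for $f$ and $f\pm th$, and apply \eqref{eq:theta} to $f/\lambda$ and $t/\lambda$. This shows that $N$ is uniformly G\^ateaux smooth. By (F6), the dual ball of $C(X)$ is uniform Eberlein, and so is its closed subset $\{\delta_x:x\in X\}\cong X$.
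\end{proofof}

\subsection{Proofs related to Section \ref{sec:example}}

\begin{proofof}{Lemma \ref{lem:choice}}
Let $\mathfrak c:=2^{\aleph_0}$. Enumerate the meager $F_\sigma$-subsets of $\Omega$ and the trees by the ordinals $\xi<\mathfrak c$. At stage $\xi$ we choose a point $m^\xi$ and a ladder $v^\xi$, and declare the coordinates of $m^\xi$ and the number $\pi(v^\xi)$ used. Fewer than $\mathfrak c$ numbers have been used before this stage.

By (F7), the complement of the $\xi$-th meager set contains $\mathfrak c$ points all of whose coordinates, taken together, are pairwise distinct. One of these points has no used coordinate, and we call it $m^\xi$. Then we choose a branch $v^\xi$ of the $\xi$-th tree such that $\pi(v^\xi)$ is still unused. Finally, let $M:=\{m^\xi:\xi<\mathfrak c\}$, and let $V$ consist of those $v^\xi$ whose entries lie in $A$.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:nonsub}}
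Suppose that $d$ is a continuous metric on $X$. For $m\in M$, $j\ge1$ and $\eta>0$, choose $r=r(m,j,\eta)>0$ such that $U_r((\alpha,q_j))$ lies in the open $d$-ball of radius $\eta$ about $(\alpha,q_j)$, for both $\alpha=(m,0)$ and $\alpha=(m,1)$.

\emph{Step 1: Generic points.}
Call an irrational $x$ \emph{generic for $m$} if for each $l\geq1$ there is a $j(l)$ with $|x-q_{j(l)}|<\min\{1/l,r(m,j(l),1/l)\}$. These $x$ form a comeager set. For such an $x$, the edges $[\alpha,x,j(l)]$ converge to $(\alpha,x)$ and lie within $1/l$ of $(\alpha,q_{j(l)})$. Thus, for both $\alpha=(m,e)$,
\begin{equation}\label{eq:generic}
j(l)\to\infty,\qquad q_{j(l)}\to x,\qquad d\bigl((\alpha,q_{j(l)}),(\alpha,x)\bigr)\to0 .
\end{equation}
By Baire's theorem, each $m\in M$ has rationals $\e>0$ and $x^*\in[0,1]$ such that $x^*$ is a limit of generic points $x$ with
\begin{equation}\label{eq:wide}
d\bigl(((m,0),x),((m,1),x)\bigr)>16\e .
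\end{equation}
Fix a pair $(\e,x^*)$ that works for all $m$ in a non-meager set $T\subset M$. Recall that a non-meager subset of $\Omega$ is non-meager in every non-empty open subset of some basic open box. In particular, there is an open interval $I^*$ such that $\{m\in T:\pi(m)\in I\}$ is non-meager for every open interval $I\subset I^*$.

\emph{Step 2: Good tuples.}
Call $t\in[0,1]^n$, $n\ge0$, \emph{good} if the following holds for every open interval $I\subset I^*$, every $N\ge1$ and every $z\in X$. There are $e\in\{0,1\}$ and $j>N$ with $|q_j-x^*|<1/N$ such that, for a non-meager set of $m\in M$, the pair $\alpha=(m,e)$ satisfies
\begin{gather}
\pi(\alpha)\in I,\qquad \Sigma_j(\alpha)\cap I\ne\emptyset,\qquad \dist(t_i,\Sigma_j(\alpha))<r(m,j,\e)\quad(i\le n),\label{eq:good1}\\
d\bigl((\alpha,q_j),z\bigr)>3\e .\label{eq:good2}
\end{gather}
We claim that the good tuples are comeager in $[0,1]^n$. It suffices to treat one rational interval $I$ and one $N$, but all $z$ at once.

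For $m\in T$ choose a generic $x(m)$ satisfying \eqref{eq:wide} and $|x(m)-x^*|<1/N$, and put $z_e(m):=((m,e),x(m))$. There is a non-meager set $T'\subset T_I:=\{m\in T:\pi(m)\in I\}$ such that
\begin{equation}\label{eq:far}
\text{for each $z\in X$ there is an $e$ for which $\{m\in T':d(z_e(m),z)<4\e\}$ is meager.}
\end{equation}
Indeed, if $T'=T_I$ and $e=0$ do not work for all $z$, then $T':=\{m\in T_I:d(z_0(m),z^*)<4\e\}$ is non-meager for some $z^*$. For this set, $e=0$ works if $d(z,z^*)\ge8\e$, and otherwise $e=1$ works by \eqref{eq:wide}.

The set $T'$ is everywhere non-meager in some basic box. This box does not restrict the coordinates $m_{e,l}$ with $l\ge l_0$, say. Fix $e$ and an open box $J_1\times\dots\times J_n\subset[0,1]^n$. The $m\in T'$ with $m_{e,l_0}\in I$ and $m_{e,l_0+i}\in J_i$ for $1\le i\le n$ form a non-meager set. By \eqref{eq:generic}, each of them has a $j>\max\{N,l_0+n\}$ with
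\[
|q_j-x^*|<1/N\qquad\text{and}\qquad d\bigl(((m,e),q_j),z_e(m)\bigr)<\e .
\]
It then also has a rational open box $J'\subset J_1\times\dots\times J_n$ all of whose points $t$ satisfy \eqref{eq:good1}. There are only countably many pairs $(j,J')$, so one pair serves a non-meager set of $m$. As $J_1\times\dots\times J_n$ varies, the union $O_e$ of the boxes $J'$ so obtained is dense and open. Let $t\in O_0\cap O_1$ and $z\in X$. With $e$ chosen by \eqref{eq:far}, discarding a meager set of $m$ secures \eqref{eq:good2} as well. This proves the claim.

\emph{Step 3: A tree.}
Call $t$ \emph{very good} if, for each $n'\ge0$, the tuple $(t,t')$ is good for comeager many $t'\in[0,1]^{n'}$. Very good tuples are good, and the empty tuple is very good by Step 2. If $t$ is very good, then by (F7) so is $(t,a)$ for comeager many $a\in[0,1]$.

We construct a tree recursively, starting with $I_\emptyset:=I^*$. Let $s$ be a string of length $n$. Suppose that we have an open interval $I_s\subset I^*$, and that the tuple $t$ of the values $\pi(\alpha_{s'})$ at the proper initial segments $s'$ of $s$ is very good. If $s'$ is the parent of $s$, let $N:=n+j_{s'}$ and $z:=(\alpha_{s'},q_{j_{s'}})$. At the root, take any $N$ and $z$. By goodness with $I=I_s$, we find $j_s>N$ with $|q_{j_s}-x^*|<1/N$ and $\alpha_s=(m,e)$ such that \eqref{eq:good1} and \eqref{eq:good2} hold and $(t,\pi(m))$ is very good. Since $\Sigma_{j_s}(\alpha_s)$ meets $I_s$, there are open intervals $I_{s0},I_{s1}$ of length at most $2^{-n}$ whose closures are disjoint and contained in
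\[
\bigl\{a\in I_s\setminus\{\pi(m)\}:\dist(a,\Sigma_{j_s}(\alpha_s))<r(m,j_s,\e)\bigr\}.
\]

The family $(\alpha_s,j_s)$ is a tree with entries in $A$, so it has a branch $v=(\alpha_n,j_n)_n\in V$. Fix $n$ and write $\alpha_n=(m,e)$. The length \eqref{eq:length} of $[v,n]$ is less than $r(m,j_n,\e)$: the earlier entries are controlled by \eqref{eq:good1}, and the later entries and $v$ by the choice of the intervals. Hence $d([v,n],(\alpha_n,q_{j_n}))<\e$. Now \eqref{eq:good2} gives $d([v,n],[v,n+1])>\e$ for all $n$, which contradicts $[v,n]\to v$.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:rule}}
We obtain the rule from the Bayes acts of a decision problem, as in \citet{GD04}.

The vertices form a closed discrete set. A compact set $K$ therefore contains finitely many of them, and only finitely many points of $K$ lie outside their neighbourhoods $U_{1/n}$. So compact sets are countable and all Radon measures on $X$ are discrete.

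Let $Y:=A\cup V$. For $z\in X$ define
\[
\bigl(\pi(z),\sigma(z),L(z)\bigr):=
\begin{cases}
(\pi(\alpha),x,\{\alpha\})&\text{if } z=(\alpha,x)\text{ or }z=[\alpha,x,j],\\
(\pi(v),\sigma(v),L_v)&\text{if } z=v,\\
(\pi(\alpha_n),q_{j_n},L_v)&\text{if } z=[v,n],\ v=(\alpha_n,j_n)_n .
\end{cases}
\]
Then $\pi$ and $\sigma$ are continuous on $X$, and $\pi$ is injective on each $L(z)\subset Y$.

\emph{Step 1: The decision problem.}
An \emph{action} is a summable function $\nu:Y\to[0,\infty)$. Let $w_\nu$ be the discrete measure on $[0,1]$ with $w_\nu(\{t\})=(\sum_{\pi(y)=t}\nu(y)^2)^{1/2}$. The payoff and the cost of $\nu$ are
\[
b_\nu(z):=\sum_{y\in L(z)}\mathrm e^{-2|\pi(y)-\pi(z)|}\nu(y),\qquad
\Psi(\nu):=\psi(w_\nu),\quad\text{where }\ \psi(w):=\int_0^1\Bigl(\int \mathrm e^{ut}\diff w(t)\Bigr)^2\diff u .
\]
On finite measures, $\psi$ is weakly continuous and strictly increasing. It is strictly convex because the Laplace transform is injective. It follows that $\Psi$ is strictly convex. Indeed, equality in the midpoint inequality for $\nu$ and $\nu'$ forces $w_\nu=w_{\nu'}=w_{(\nu+\nu')/2}$, and then $\nu=\nu'$ by the strict convexity of Euclidean balls. Moreover, $0\le b_\nu\le w_\nu([0,1])\le\Psi(\nu)^{1/2}$. For a Radon measure $\mu\geq0$ of mass at most one, put
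\[
F(\mu):=\sup_\nu\Bigl(\int b_\nu\diff\mu-\Psi(\nu)\Bigr).
\]
Only actions with $\Psi(\nu)\le1$ matter, so $F$ is $1$-Lipschitz in total variation. There is at most one maximizer.

\emph{Step 2: Limits of actions.}
Let $(\nu_i)$ be a universal net of actions with $\Psi(\nu_i)\le1$, so that all bounded real functions of $\nu_i$ converge. Let $w$ be the weak limit of $(w_{\nu_i})$. With $L_v^N:=\{v\}\cup\{\alpha_n:n\ge N\}$, define
\[
\nu(\alpha):=\lim_i\nu_i(\alpha),\qquad \nu(v):=\inf_N\lim_i\sum_{y\in L_v^N}\nu_i(y).
\]
The portmanteau theorem for the compact sets $\{\pi(\alpha)\}$ and $\pi(L_v^N)$ gives $w_\nu\le w$. In particular, $\nu$ is an action. For $z=(\alpha,q_j)$ put
\[
R(z):=\sum_{t\in\Sigma_j(\alpha)}\mathrm e^{-2|t-\pi(\alpha)|}\,w(\{t\}),
\]
and put $R(z):=0$ at all other points. We claim that
\begin{equation}\label{eq:local}
\inf_{\e>0}\ \lim_i\ \sup_{z'\in U_\e(z)}|b_{\nu_i}(z')-b_\nu(z)|\le R(z),\qquad z\in X.
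\end{equation}

If $z=[\alpha,x,j]$, or $z=(\alpha,x)$ with irrational $x$, then $b_{\nu_i}=\nu_i(\alpha)$ on $U_\e(z)$, and the claim is clear. If $z=v$ or $z=[v,n]$, then $|b_{\nu_i}(z')-b_{\nu_i}(z)|\le2|\pi(z')-\pi(z)|$ on $U_\e(z)$. Splitting $L_v$ into $L_v^N$ and its finite complement, and letting $N\to\infty$, gives $b_{\nu_i}(z)\to b_\nu(z)$. Finally, let $z=(\alpha,q_j)$, and let $K_\e$ be the closed $\e$-neighbourhood of $\Sigma_j(\alpha)$. By \eqref{eq:length}, all $z'\in U_\e(z)$ satisfy
\[
0\le b_{\nu_i}(z')-\nu_i(\alpha)\le\int_{K_\e}\mathrm e^{-2|t-\pi(\alpha)|}\diff w_{\nu_i}(t).
\]
The limit of the right-hand side is at most the same integral with respect to $w$, which tends to $R(z)$ as $\e\to0$. This proves \eqref{eq:local}.

By Lemma \ref{lem:choice}, the sets $\Sigma(\alpha)$ are pairwise disjoint and do not meet $\pi(Y)$. For a constant net we therefore have $R=0$, and \eqref{eq:local} shows that every payoff $b_\nu$ is continuous.

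\emph{Step 3: The Bayes act exists and is continuous.}
Suppose in addition that $\mu_i\to\mu$ weakly and that $\int b_{\nu_i}\diff\mu_i-\Psi(\nu_i)-F(\mu_i)\to0$. Since payoffs are continuous, $F(\mu)\le\liminf_iF(\mu_i)$. Apply \eqref{eq:local} on disjoint clopen neighbourhoods of finitely many points that carry almost all of $\mu$. This gives $\limsup_i\int b_{\nu_i}\diff\mu_i\le\int(b_\nu+R)\diff\mu$.

Define an action $\tau$ by $\tau(v):=0$ and
\[
\tau(\alpha):=\sum_{t\in\Sigma(\alpha)}\mathrm e^{-|t-\pi(\alpha)|}\,w(\{t\}).
\]
Then $b_\tau\ge R$, with strict inequality wherever $R>0$. We also have $w_{\nu+\tau}\le w_\nu+\sum_\alpha\tau(\alpha)\delta_{\pi(\alpha)}$, and $u\pi(\alpha)-|t-\pi(\alpha)|\le ut$ for $u\in[0,1]$. Together with $w_\nu\le w$ and the disjointness just noted, this gives $\Psi(\nu+\tau)\le\psi(w)$. Consequently,
\[
F(\mu)\le\int(b_\nu+R)\diff\mu-\psi(w)\le\int(b_\nu+b_\tau)\diff\mu-\Psi(\nu+\tau)\le F(\mu).
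\]
Equality holds throughout, so $R=0$ $\mu$-almost everywhere. Hence
\[
F(\mu)=\int b_\nu\diff\mu-\psi(w)\le\int b_\nu\diff\mu-\psi(w_\nu)\le F(\mu).
\]
Thus $\nu$ is a maximizer for $\mu$, and $w=w_\nu$ by strict monotonicity. In particular, $\Psi(\nu_i)\to\Psi(\nu)$ and $R=0$ everywhere. By \eqref{eq:local}, $b_{\nu_i}(z_i)\to b_\nu(z)$ whenever $z_i\to z$.

Every net has a universal subnet. Taking $\mu_i=\mu$ and a maximizing sequence, we see that each $\mu$ has a unique maximizer $\nu[\mu]$. Taking $\nu_i=\nu[\mu_i]$, we see that $\mu\mapsto\Psi(\nu[\mu])$ and $(\mu,z)\mapsto b_{\nu[\mu]}(z)$ are continuous.

\emph{Step 4: The scoring rule.}
Let $E_n$ be the clopen set of edges whose lengths are both at least $1/n$, and let $\iota$ be an injection of the set of edges into $[0,1]$. The functions $\pi$, $\sigma$, $\eins_{E_n}$ and $\iota\eins_{E_n}$ form a continuous map $\vartheta:X\to[0,1]^\N$. Its non-empty fibres are singletons or pairs $\{((m,0),x),((m,1),x)\}$. Let $(g_l)_{l\ge1}$ be uniformly dense among the continuous functions $[0,1]^\N\to[0,1]$. Put $\chi_l:=g_l\circ\vartheta$ and
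\[
S(P,z):=\sum_{l\ge1}2^{-l}\Bigl(\Psi(\nu[\chi_lP])-\chi_l(z)\,b_{\nu[\chi_lP]}(z)\Bigr).
\]
Then $|S|\le1$, and $S$ is jointly continuous by Step 3. The $l$-th term of $S(Q,P)$ is at least $-2^{-l}F(\chi_lP)$, with equality if and only if $\nu[\chi_lQ]=\nu[\chi_lP]$. So $S(Q,P)\ge S(P,P)$.

Suppose that $S(Q,P)=S(P,P)$. For each $l$, the measures $\chi_lP$ and $\chi_lQ$ then have the same maximizer, so $F$ is affine on the segment between them. The indicator of a fibre of $\vartheta$ is the pointwise limit of a sequence of functions $\chi_l$. Since $F$ is Lipschitz in total variation, it is also affine on the segment between the restrictions of $P$ and $Q$ to this fibre. On a singleton $\{z\}$, scaling $\nu$ gives $F(a\delta_z)=a^2F(\delta_z)$ with $F(\delta_z)>0$. On a pair $z_e=((m,e),x)$, the only useful coordinates of $\nu$ are $\nu(m,0)$ and $\nu(m,1)$, and
\[
F(a_0\delta_{z_0}+a_1\delta_{z_1})=\frac{a_0^2+a_1^2}{4\psi(\delta_{\pi(m)})}.
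\]
Both expressions are strictly convex. Hence the discrete measures $P$ and $Q$ agree on every fibre, and $P=Q$.
\end{proofof}

\end{document}
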